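# Entropy rate and attractor dimension of random neural networks: universal bound, critical laws, and saturation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dynamic mean-field theory obtains the largest Lyapunov exponent of a random neural network from a Schrödinger equation. We show that the associated Rayleigh–Ritz functional is the quadratic term of a concave variational problem that yields the extensive part of the Lyapunov spectrum. The limit of many neurons is taken before the limit of long times. For every monotonic activation function with bounded Lipschitz slope, at any coupling $g$ and noise level, the stationary state produces less than $0.0405$ nats of entropy per neuron and time constant. Its Kaplan–Yorke dimension is below $16.2\%$ of the number of neurons. For the $\tanh$ network we also compute the density of exponents at the upper edge of the spectrum. At the noiseless onset of chaos, entropy rate and dimension vanish as $(g-1)^5$ and $(g-1)^3$, and we obtain the scaling function and its crossover to the noisy transition. For $g\to\infty$ both quantities converge to positive limits.

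## I. Introduction

Cortical activity is irregular, and part of this irregularity may be generated by the recurrent connections themselves. Randomly coupled rate units form the simplest model in which this happens. To judge what such chaos implies for a circuit, one needs to know how many directions in state space are unstable and how quickly they amplify small differences. The attractor dimension and the entropy rate measure these two properties.

The theory began with Sompolinsky, Crisanti, and Sommers [1], who reduced the network to one unit in a self-consistent Gaussian field. Noise was added in discrete time by Molgedey et al. [2] and in continuous time by Schuecker et al. [3]. Helias and Dahmen [4] derive these results by field theory. Their analysis ends with the largest exponent, $\lambda_{\max}=-1+\sqrt{1-E_0}$, where $E_0$ is a ground state energy, and with the condition for the transition to chaos. Without noise, $\lambda_{\max}$ starts as $(g-1)^2/2$ and grows as $\ln g$ at strong coupling [1, 5].

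Engelken, Wolf, and Abbott [6] computed the remaining exponents numerically. They observed that entropy rate and dimension saturate at large $g$, the dimension at less than a tenth of the number $N$ of neurons. Recently Clark [7] and Wang and Dai [8] derived single-site equations for the whole spectrum, assuming that a regulator can be removed after $N\to\infty$. These equations reproduce $\lambda_{\max}$ analytically, while the rest of the chaotic spectrum is obtained from them numerically. Wang and Dai list the spectral density near onset and the critical amplitudes as open questions.

We here answer these questions, and we prove the saturation and a bound of the observed kind. With $h$ the entropy rate and $d$ the dimension, both per neuron, the results are as follows.

- $h<0.0405$ and $d<0.162$, independent of activation function, coupling, and noise (Section IV).
- The density of exponents jumps at $\lambda_{\max}$ by an explicit amount. At the noisy transition, $h\propto\lambda_{\max}^2$ and $d\propto\lambda_{\max}$ (Section V).
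- At the noiseless transition, $h\simeq A_h(g-1)^5$ and $d\simeq A_d(g-1)^3$, with $0.081<A_h<0.089$ and $0.68<A_d<0.78$ (Section VI).
- Without noise, $h$ and $d$ have positive limits as $g\to\infty$ (Section VII).

The last three statements concern $\tanh$. All four follow from a variational principle, derived in Sections II and III. The derivation uses the representation of Lyapunov sums by determinants [9] and Hermitization [10], which also underlie [7, 8]. We choose a regulator that treats the two blocks of the Hermitized problem alike. Their two self-consistent kernels then merge into one function, which maximizes a concave functional.

The scope is that of the mean-field theory in [4]. We send $N\to\infty$ at fixed time, and we assume that the mean-field process relaxes to its stationary state. We do not treat the opposite order of limits. As in [6–8], entropy rate and dimension mean the Pesin and Kaplan–Yorke expressions in terms of the exponents.

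## II. Lyapunov spectrum of a random network

### A. Definition of the model and stationary state

The network obeys

$$d\mathbf x+\mathbf x\,dt=J\phi(\mathbf x)\,dt+d\boldsymbol\xi. \tag{1}$$

The $J_{ij}\sim\mathcal N(0,g^2/N)$ are independent for $i\ne j$, and $J_{ii}=0$. The $\xi_i$ are independent Wiener processes with variance $D\ge0$ per unit time. The $x_i(0)$ are i.i.d. with finite variance and independent of $J$ and $\boldsymbol\xi$. The function $\phi$ is non-decreasing, and $\phi'$ is bounded and Lipschitz.

In mean-field theory a single unit $x(t)$ is driven by centered Gaussian noise with covariance $g^2\langle\phi(x(t))\phi(x(t'))\rangle+D\delta(t-t')$. Our **standing assumption** is that $\langle x(t+\tau)x(t)\rangle$ converges for $t\to\infty$ to a solution $c(\tau)\ge0$ of

$$(1-\partial_\tau^2)\,c=g^2f_\phi(c,c_0)+D\,\delta(\tau), \tag{2}$$

with $c_0:=c(0)>0$ and $c-c(\infty)$ integrable. Here $f_u(c,c_0)=\langle u(x_1)u(x_2)\rangle$ for centered Gaussians of variance $c_0$ and covariance $c$. By Mehler's formula,

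$$f_u(c,c_0)=\sum_{j\ge0}\langle u^{(j)}\rangle^2\,\frac{c^j}{j!}, \tag{3}$$

with derivatives understood in the sense of distributions.

For $\phi=\tanh$ we mean by $c$ the solution that decreases monotonically to zero. Its variance is fixed by energy conservation [3, 4]:

$$\frac{D^2}{8c_0^2}+g^2\,\frac{\operatorname{Var}(\ln\cosh x)}{c_0^2}=\frac12. \tag{4}$$

The slope of $\ln\cosh(\sqrt{c_0}\,z)/c_0$ as a function of $|z|$ decreases with $c_0$, and hence so does its variance for standard normal $z$. The root $c_0$ is therefore unique and continuous in $g$ and $D$.

We call $\gamma(t):=g\phi'(x(t))\ge0$ the **gain**. In the stationary state we write $\bar\gamma=\langle\gamma\rangle$ and $C_\gamma(\tau)=\langle\gamma(0)\gamma(\tau)\rangle=g^2f_{\phi'}(c(\tau),c_0)$.

### B. Entropy rate and attractor dimension

Perturbations of (1) are propagated from $t_0$ to $t_0+T$ by $e^{-T}V$, where

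$$\dot V=X\Gamma(t)V,\qquad V(t_0)=1,\qquad X=J/g,\qquad\Gamma=\operatorname{diag}\big(g\phi'(x_i)\big). \tag{5}$$

The singular values $\sigma_i$ of $V$ define the exponents $\lambda_i=-1+T^{-1}\ln\sigma_i$. We describe their distribution by

$$F(s):=\lim_{T\to\infty}\lim_{t_0\to\infty}\lim_{N\to\infty}\frac1N\sum_i(\lambda_i-s)_+, \tag{6}$$

where the inner limit is in probability. The function $F$ is convex and 1-Lipschitz, and $-F'(s)$ is the fraction of exponents above $s$. The largest $\alpha N$ exponents sum to $N\inf_s[F(s)+\alpha s]$. The **entropy rate** and the **Kaplan–Yorke dimension** per neuron are thus

$$h=F(0),\qquad d=\inf_{s<0}\frac{F(s)}{|s|}. \tag{7}$$

By convexity the sublevel sets of $F(s)/|s|$ are intervals, so the infimum can be located from local information.

### C. Decoupling of gains and couplings

We first show that the limits in (6) exist and that $\Gamma$ may be taken independent of $X$. Put

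$$a:=1+s,\qquad z:=e^{-aT},\qquad\Lambda^N:=\frac1N\sum_i\ln_+(z\sigma_i)=\frac TN\sum_i(\lambda_i-s)_+.$$

We work on the event $\|X\|\le3$, whose probability tends to one. In the normalized Hilbert–Schmidt norm $N^{-1/2}\|\cdot\|_2$, the quantity $\Lambda^N$ is Lipschitz in $V$. By Duhamel's formula, $V$ is Lipschitz in $X$ and in $\Gamma$, the latter in mean square over time. The constants depend on $T$ but not on $N$. With Gronwall's lemma we may therefore replace (1) and (5) by Euler schemes of step $\Delta$, at an error that vanishes with $\Delta$ uniformly for large $N$. We may also add or remove a Gaussian diagonal in $X$, since its norm tends to zero.

We now use Gaussian conditioning, as in [11]. Orthonormalize the successive vectors $\phi(\mathbf x^0),\phi(\mathbf x^1),\dots$ of the Euler scheme to obtain $\mathbf e_0,\mathbf e_1,\dots$, completing by a fixed rule in case of linear dependence. The vector $\mathbf e_l$ depends on $X$ only through $X\mathbf e_0,\dots,X\mathbf e_{l-1}$. Hence the $\mathbf z_l=\sqrt N X\mathbf e_l$ are independent standard Gaussian vectors, and conditioning on the trajectory leaves the law of $X$ unchanged on the complement of the $\mathbf e_l$. So $X$ differs from an independent copy by a matrix of bounded rank and norm, which does not affect $\lim_N\Lambda^N$.

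The recurrent input is $J\phi(\mathbf x^j)=\sum_{l\le j}A_{jl}\mathbf z_l$, with $(AA^{\mathrm T})_{jl}=g^2\phi(\mathbf x^j)\cdot\phi(\mathbf x^l)/N$. For deterministic $A$ the units would be i.i.d., with a law that depends only on $AA^{\mathrm T}$. The law of large numbers holds uniformly for $A$ in bounded sets. Induction over $j$ then shows that $AA^{\mathrm T}$, and with it the empirical law of the paths, converges to that of the discretized mean-field theory.

The moments of $V^{\mathrm T}V$ are now normalized traces of polynomials in $X$, $X^{\mathrm T}$, and independent diagonal matrices. They converge by asymptotic freeness [12]. Thus $\Lambda^N$ has a limit that depends only on the law of the gain. This dependence is continuous under convergence of finite-dimensional distributions, for uniformly bounded and uniformly mean-square continuous gains.

Letting $t_0\to\infty$, we may therefore take the $\gamma_i(t)$ in (5) to be independent copies of the stationary gain, independent of $X$. We call the resulting limit $\Lambda_T$. Since $\sum_i\ln_+\sigma_i$ is subadditive under matrix products, $F(s)=\lim_T\Lambda_T/T$ exists.

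## III. Variational principle for the spectrum

### A. Definition of the functional

From here on $a>0$ and $\int_\omega=\int d\omega/2\pi$. Our trial objects are bounded functions $M(\omega)\ge0$ with finite

$$\|M\|_a^2:=\int_\omega(\omega^2+a^2)M^2.$$

We regard $M$ as the convolution with its inverse Fourier transform $m(\tau)$, and $\gamma$ as a multiplication operator.

For a stationary random operator with kernel $A(t,t')$, the **trace per unit time** is $\operatorname{tr}A=\langle A(0,0)\rangle$. It obeys the same inequalities as a matrix trace [13]. We need Hölder's inequality, monotonicity of $\operatorname{tr}r(A)$ for increasing $r$, and Klein's inequality $\operatorname{tr}r(A')\ge\operatorname{tr}r(A)+\operatorname{tr}[r'(A)(A'-A)]$ for convex $r$. We define

$$B:=M^{1/2}\gamma M^{1/2},\qquad S[M]:=\tfrac12\operatorname{tr}\ln(1+B^2),\qquad\Psi[M]:=S[M]-\tfrac12\|M\|_a^2. \tag{8}$$

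Inside such traces $B$ may be replaced by $\gamma^{1/2}M\gamma^{1/2}$, which is linear in $M$. Because $\frac12\ln(1+x^2)$ has slope at most $\frac12$,

$$|S[M]-S[M']|\le\frac{\bar\gamma}2\int_\omega|M-M'|. \tag{9}$$

The Cauchy–Schwarz inequality gives

$$\int_\omega M\le\frac{\|M\|_a}{\sqrt{2a}},\qquad\int_{|\omega|>\omega_c}\frac{d\omega}{2\pi}\,M\le\frac{\|M\|_a}{\sqrt{\pi\omega_c}}. \tag{10}$$

In particular, $\Psi[M]\ge0$ requires $\|M\|_a\le\bar\gamma/\sqrt{2a}$. Our aim is to show that $F=\sup\Psi$.

### B. Lyapunov sums as determinants

Consider a periodic lattice of $n=T/\Delta$ time points, with norm $\|v\|^2=\Delta\sum_j|v_j|^2$ for $v_j\in\mathbb R^N$. Let $T\ge2$ and let $\Delta$ be small. Constants $C$ depend only on $a$ and $\sup\gamma$. We define

$$(Lv)_j=\frac{e^{a\Delta}v_{j+1}-v_j}{\Delta},\qquad G=L^{-1},\qquad K=L-X\Gamma.$$

The symbol $\ell(\omega)$ of $L$ satisfies $|\ell|^2\ge a^2+4\omega^2/\pi^2$ for $|\omega|\le\pi/\Delta$, and $|\ell|^2\to a^2+\omega^2$ as $\Delta\to0$. The regularized determinant is

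$$\Omega_\eta:=\frac1{2N}\ln\frac{\det\mathcal A}{\det L^*L},\qquad\mathcal A:=K^*K+\eta^2\,\Gamma G^*G\,\Gamma.$$

We need three estimates for $0<\eta\le1$.

Solving $Kv=w$ once around the circle gives $(1-zV)v_0=Pw$. Here $V$ is the Euler product, and

$$Pw=\Delta\sum_jP_jw_j,\qquad P_j=e^{-a(n-j)\Delta}\prod_{l=j+1}^{n-1}(1+\Delta X\Gamma_l).$$

The block-cyclic form of $K$ gives $\det K/\det L=\det(1-zV)/(1-z)^N$. Let $\Pi v=v_0$, so that $\Pi K^{-1}=(1-zV)^{-1}P$. Sylvester's identity yields, for $\beta>0$,

$$\frac{\det(K^*K+\beta\,\Pi^*\Pi)}{\det L^*L}=\frac{\det\big[(1-zV)(1-zV)^{\mathrm T}+\beta PP^*\big]}{(1-z)^{2N}}. \tag{11}$$

The formula extends to singular $K$ by continuity.

*Upper estimate.* In $PP^*=\Delta\sum_jP_jP_j^{\mathrm T}$ we keep only the first and the last unit of time. This shows $PP^*\ge(1+z^2VV^{\mathrm T})/C$. Next, the identity $v=GKv+XG\Gamma v$ bounds $\|v\|$ by $C(\|Kv\|+\|G\Gamma v\|)$. Moreover $\|Lv\|\le\|Kv\|+C\|v\|$ and $|v_0|\le C\|Lv\|$. Therefore

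$$\mathcal A\ge\eta^2L^*L/C,\qquad\mathcal A\ge\eta^2\,\Pi^*\Pi/C. \tag{12}$$

Since $\Pi$ has rank $N$, we get $\det(K^*K+\Pi^*\Pi)\le\det(\mathcal A+\Pi^*\Pi)\le(C/\eta^2)^N\det\mathcal A$. Equation (11) with $\beta=1$ now gives

$$\Lambda^N\le\Omega_\eta+\ln(C/\eta). \tag{13}$$

*Lower estimate.* Choose $\beta$, depending on $T$, such that $\beta PP^*\le1$. The matrix on the right of (11) is then at most $3(1+z^2VV^{\mathrm T})$. The operator $K^*K+\beta\Pi^*\Pi$ is bounded below uniformly in $N$, because $v_0$ and $Kv$ determine $v$. Adding the regulator to it thus multiplies the determinant by at most $(1+C_T\eta^2)^{nN}$, and

$$\Omega_\eta\le\Lambda^N+C+nC_T\eta^2. \tag{14}$$

*Dependence on the gains.* With $Y=X\Gamma G$ and $Z=G\Gamma G$ we have

$$G^*\mathcal AG=1+E,\qquad E=-Y-Y^*+Y^*Y+\eta^2Z^*Z.$$

Along the straight line from $\Gamma$ to another gain $\Gamma'$ with the same bound, the derivative of $\ln\det(1+E)$ is $\operatorname{Tr}\dot E-\operatorname{Tr}[(1+E)^{-1}E\dot E]$. Here $\operatorname{Tr}\dot Y=0$, because $X_{ii}=0$. Every other term contains two Hilbert–Schmidt factors, for which we use $\|\Gamma G\|_2^2\le C\sum_i\|\gamma_i\|^2$ and the same bound for $\dot\Gamma$. With (12) we obtain

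$$\frac{|\Omega_\eta[\Gamma]-\Omega_\eta[\Gamma']|}T\le\frac C{\eta^2}\Big(\frac1{NT}\sum_i\|\gamma_i-\gamma_i'\|^2\Big)^{1/2}. \tag{15}$$

### C. Average over the couplings

Let the law of the gain be invariant under cyclic shifts of the lattice, and keep $n$ fixed. By (15) we may take the gains bounded away from zero and their empirical law exactly shift invariant. A Schur complement shows that, up to a term independent of $\eta$,

$$2N\Omega_\eta=\ln\det\begin{pmatrix}\eta&\mathcal X\\-\mathcal X^*&\eta\end{pmatrix},\qquad\mathcal X=|L|\Gamma^{-1}|L|-L^*X.$$

This matrix equals $\eta+i\mathbf H$, where $\mathbf H$ is a Hermitian Kronecker random matrix with blocks of fixed size $2n$. The global law for such matrices [14] states that $N^{-1}\operatorname{Tr}(\eta+i\mathbf H)^{-1}-\langle\operatorname{Tr}R\rangle\to0$ in probability. Here $R(\gamma)$ is the unique solution with positive definite Hermitian part of the Dyson equation

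$$R^{-1}=\begin{pmatrix}\eta+L^*\langle R_{22}\rangle L&|L|\gamma^{-1}|L|\\-|L|\gamma^{-1}|L|&\eta+L\langle R_{11}\rangle L^*\end{pmatrix}. \tag{16}$$

For a positive function $M(\omega)$ we make the ansatz

$$R=|G|\begin{pmatrix}M&\gamma^{-1}\\-\gamma^{-1}&M\end{pmatrix}^{-1}|G|.$$

Both diagonal blocks of the inverse have the average $U=\langle(M+\gamma^{-1}M^{-1}\gamma^{-1})^{-1}\rangle$, which is diagonal in frequency by shift invariance. Hence (16) reduces to the single equation

$$|\ell|^2M=\eta+U. \tag{17}$$

Let $S^{\rm lat}$ be defined as in (8), with $\operatorname{tr}$ replaced by $T^{-1}\langle\operatorname{Tr}\,\cdot\,\rangle$. We put

$$\Psi^{\rm lat}_\eta[M]:=S^{\rm lat}[M]-\frac1{2T}\sum_\omega|\ell|^2(M-H)^2,\qquad H:=\frac{\eta}{|\ell|^2}.$$

Since $TS^{\rm lat}=\langle\operatorname{Re}\ln\det(1+i\gamma M)\rangle$, its derivative by $M(\omega)$ is $\langle\operatorname{Re}(M-i\gamma^{-1})^{-1}_{\omega\omega}\rangle=U(\omega)\ge0$. A maximizer of $\Psi^{\rm lat}_\eta$ therefore has $M\ge H$ and solves (17). It is unique because the solution of (16) is.

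It follows that

$$\partial_\eta\big(T\max\Psi^{\rm lat}_\eta\big)=\sum_\omega(M-H)=\sum_\omega\frac U{|\ell|^2}=\tfrac12\langle\operatorname{Tr}R\rangle=\lim_N\partial_\eta\Omega_\eta.$$

For $\eta\to\infty$ we have $U\le1/H$, so both $T\max\Psi^{\rm lat}_\eta$ and $\Omega_\eta$ equal $\langle\ln\det H\gamma\rangle+o(1)$. This fixes the constant of integration:

$$\lim_{N\to\infty}\frac{\Omega_\eta}T=\max\Psi^{\rm lat}_\eta=\max\Psi^{\rm lat}_0+O(\eta). \tag{18}$$

In the last step we shifted $M$ by $H$ and used the lattice version of (9). The error is uniform in $T$ and $\Delta$.

### D. Limit of long times

The stationary activity can be written as $x=x_\infty+\chi*\zeta$, with a static Gaussian variable $x_\infty$, a kernel $\chi\in L^2$, and white noise $\zeta$. We obtain a **periodized process** by truncating $\chi$ to $|t|\le\sqrt T$ and repeating the segment $[0,T]$ of $\zeta$ periodically. Its law is invariant under cyclic shifts. Its mean-square distance from $x$, averaged over $[0,T]$, tends to zero. Section III G shows that for this process $\max\Psi_0^{\rm lat}\to\sup\Psi$ as $T\to\infty$ and $\Delta\to0$.

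We apply (13) to the stationary gains, pass to the periodized ones by (15), and insert (18). This gives $F\le\sup\Psi+O(\eta)$ for every $0<\eta\le1$.

Conversely, we apply (14) and (18) to the periodized process of period $pT$, with integer $p$. We let $N\to\infty$, $\eta\to0$, and $\Delta\to0$, in this order. By subadditivity,

$$\limsup_{\Delta\to0}\max\Psi^{\rm lat}_0\le\frac{\Lambda_T^{\rm per}}T+\frac C{pT},$$

where $\Lambda^{\rm per}_T$ belongs to one window of length $T$ of that process. For $p\to\infty$ we have $\Lambda_T^{\rm per}\to\Lambda_T$ by Section II C. Hence $\sup\Psi\le\Lambda_T/T$ for every $T$.

We have thus shown, for all $s>-1$,

$$\boxed{F(s)=\sup_{M\ge0}\Big\{\tfrac12\operatorname{tr}\ln\big[1+(M^{1/2}\gamma M^{1/2})^2\big]-\tfrac12\int_\omega\big[\omega^2+(1+s)^2\big]M^2\Big\}.} \tag{19}$$

### E. Example: Constant gain

For $\gamma\equiv g$ the frequencies decouple, and the maximum is at $M^2=[(\omega^2+a^2)^{-1}-g^{-2}]_+$. For $a<g$ the fraction of exponents above $s$ is

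$$-F'(s)=a\int_\omega M^2=\frac1\pi\Big[\arccos\frac ag-\frac ag\sqrt{1-\frac{a^2}{g^2}}\Big].$$

This is the fraction of a disk of radius $g$ with real part above $a$, as the circular law requires.

### F. Appendix: Concavity in $M^2$

On the lattice, replace $M^2$ by $M^2(1+2tv)$ with real $v(\omega)$. Write the eigenvalues of $B$ as $\tan\theta_j$, so that $W=iB(1+iB)^{-1}$ has eigenvalues $ie^{-i\theta_j}\sin\theta_j$. The coefficient of $t^2$ in $\operatorname{Re}\ln\det(1+i\gamma M)$ is $-\frac12\operatorname{Re}\operatorname{Tr}(Wv^2+WvWv)$. In the eigenbasis of $B$ this equals

$$-\frac12\sum_{j,l}|v_{jl}|^2\Big[\frac{\sin^2\theta_j+\sin^2\theta_l}2-\sin\theta_j\sin\theta_l\cos(\theta_j+\theta_l)\Big]\le0.$$

So $S^{\rm lat}$, and in the limit $S$, is concave in $M^2$. This property belongs to the family of Lieb's concavity theorem [15].

### G. Appendix: Limit of the lattice functional

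Let $M$ be smooth with compact support. The lattice moments of $B$ converge by dominated convergence to

$$\operatorname{tr}B^p=\int dt_2\cdots dt_p\;m(t_1-t_2)\cdots m(t_p-t_1)\,\langle\gamma(t_1)\cdots\gamma(t_p)\rangle. \tag{20}$$

On the bounded spectrum of $B$ we approximate $\ln(1+x^2)/x$ uniformly by polynomials, which gives $S^{\rm lat}[M]\to S[M]$. Such $M$ are dense for $\|\cdot\|_a$. With (9) and (10) we get $\liminf\max\Psi_0^{\rm lat}\ge\sup\Psi$.

For the converse, take the lattice maximizers. Their norms $T^{-1}\sum_\omega|\ell|^2M^2$ are bounded, as noted below (10). Average $M^2$ over frequency shifts with a symmetric triangular weight of width $\omega_0$. A frequency shift is a conjugation by a phase $e^{i\omega t}$, which commutes with $\gamma$ and leaves $S^{\rm lat}$ unchanged. By concavity, the averaging cannot lower $S^{\rm lat}$. It raises the quadratic term by at most $C\omega_0^2$, because $|\ell|^2$ has a bounded second derivative.

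The averaged functions $M^2$ are bounded and Lipschitz, uniformly in $T$ and $\Delta$. A subsequence of the $M$ converges locally uniformly, and by the tail bound (10) also in $L^1$. Equation (9) and Fatou's lemma then give $\limsup\max\Psi_0^{\rm lat}\le\sup\Psi+C\omega_0^2$. Finally we let $\omega_0\to0$.

## IV. Universal bound on entropy rate and dimension

### A. Bound by the mean gain

The largest exponent is governed by the second moment of the gain, which can be arbitrarily large. The logarithm in (19) lets us bound $F$ by the first moment. Let

$$\kappa:=\max_{x>0}\frac{\ln(1+x^2)}{2x}=0.40237\ldots,$$

attained at $x_*=1.980\ldots$. Then $S[M]\le\kappa\operatorname{tr}B=\kappa\bar\gamma\int_\omega M$. Maximizing at each frequency separately gives

$$F(s)\le\frac{\kappa^2\bar\gamma^2}2\int_\omega\frac1{\omega^2+a^2}=\frac{\kappa^2\bar\gamma^2}{4(1+s)}. \tag{21}$$

### B. Bound on the mean gain

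Self-consistency limits $\bar\gamma$. For $\tanh$ this is known from the decay rate $\sqrt{1-\bar\gamma^2}$ of $c$ [3]. In general, (2), (3), and $c\ge0$ imply $\ddot c\le(1-\bar\gamma^2)\,c$ for $\tau>0$.

Suppose $\bar\gamma>1$. Then $c$ is concave and non-negative on the half line, hence non-decreasing. Since $c\le c_0$, it is constant, and the inequality reads $0\le(1-\bar\gamma^2)c_0<0$. Therefore $\bar\gamma\le1$.

Inserting $s=0$ and $s=-\frac12$ into (21), we find for every $\phi$, $g$, and $D$ admitted in Section II

$$\boxed{h\le\frac{\kappa^2\bar\gamma^2}4<0.0405,\qquad d\le\kappa^2\bar\gamma^2<0.162.} \tag{22}$$

The bound on $d$ is about twice the largest values reported for $\tanh$ in continuous time [6].

We also learn that (19) suffices to compute $d$. The matrices $X$ and $-X$ have the same law and the gain is time reversible, so $V^{-1}$ has the law of $V$. This is the point symmetry found in [6], and it places half of the exponents at or above $-1$. For $s\le-1$ we thus have $F(s)/|s|\ge\min\{F(-1),\frac12\}$. In view of (22), the infimum in (7) may be restricted to $-1<s<0$.

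### C. Example: Pulsed gain

The constant in (21) is the best that follows from $\bar\gamma$ alone. Let $\gamma$ consist of Dirac pulses of weight $w$, with spacing $\tau_p$ and a uniform random offset. Choose $M=\kappa\bar\gamma/(\omega^2+a^2)$ and $w^2=2ax_*\tau_p/\kappa$. The non-zero spectrum of $B$ is then that of the matrix $x_*e^{-a\tau_p|j-l|}$. It shrinks to the point $x_*$ as $\tau_p\to\infty$, so the ratio of $\Psi[M]$ to the bound (21) tends to one. We do not claim that a network generates this gain.

## V. Upper edge of the spectrum

### A. Recovering the Schrödinger equation

From now on $\phi=\tanh$. We separate the quadratic part of the logarithm by defining $r(x):=\frac12[x^2-\ln(1+x^2)]$. This function is convex, with

$$r'(x)=\frac{x^3}{1+x^2},\qquad\frac{x^4}{4(1+x^2)}\le r(x)\le\frac{x^4}4. \tag{23}$$

By (20), $\operatorname{tr}B^2=\int|m|^2C_\gamma\,d\tau$. Therefore

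$$\Psi[M]=\tfrac12\big(m,(1-a^2-\mathcal H)\,m\big)-\operatorname{tr}r(B),\qquad\mathcal H=-\partial_\tau^2+1-C_\gamma(\tau). \tag{24}$$

Here $\mathcal H$ is the Schrödinger operator of [1, 3, 4]. Its potential is a well that flattens at infinity, so it has an isolated ground state $\psi$ with energy $E_0$. We normalize $\int\psi^2=1$.

The transform $\hat\psi$ is bounded, because $\psi$ decays exponentially. It is non-negative, because $C_\gamma$ is positive definite and replacing $\hat\psi$ by $|\hat\psi|$ cannot raise the energy. So $\hat\psi$ is an admissible trial function. Let $B_\psi=\gamma^{1/2}\hat\psi\gamma^{1/2}$ and

$$I:=\operatorname{tr}B_\psi^4=\int d^3t\;\psi(t_1)\,\psi(t_2-t_1)\,\psi(t_3-t_2)\,\psi(t_3)\,\langle\gamma(0)\gamma(t_1)\gamma(t_2)\gamma(t_3)\rangle>0.$$

We put $\delta:=1-E_0-a^2=(1+\lambda_{\max})^2-(1+s)^2$. For $\delta\le0$, (24) gives $F=0$. For $\delta>0$, the choice $M=\sqrt{\delta/I}\,\hat\psi$ gives

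$$F(s)\ge\frac{\delta^2}{4I}. \tag{25}$$

The limiting spectrum thus ends exactly at $\lambda_{\max}=-1+\sqrt{1-E_0}$.

### B. Density at the edge

We now show that (25) is asymptotically exact for small $\delta$. Decompose $M=\alpha\hat\psi+M_\perp$ orthogonally, and let $b$ be the spectral gap of $\mathcal H$. Then

$$\Psi[M]\le\tfrac12\delta\alpha^2-\tfrac12(b-\delta)\|M_\perp\|^2-\operatorname{tr}r(B).$$

So $\Psi\ge0$ requires $\|M_\perp\|\le C\sqrt\delta\,\alpha$. Here $C$ may also depend on $b$, $I$, and $\sup\hat\psi$. Klein's inequality at $\alpha B_\psi$, together with Hölder's inequality and (23), yields

$$\operatorname{tr}r(B)\ge\operatorname{tr}r(\alpha B_\psi)-C\min(\alpha^3,\alpha)\|M_\perp\|\ge(1-C\sqrt\delta)\,\frac{I\alpha^4}{4(1+C\alpha^2)}.$$

For small $\delta$, the condition $\Psi\ge0$ now forces $\alpha^2\le C\delta$. Maximizing over $\alpha$ gives $F\le(1+C\sqrt\delta)\,\delta^2/4I$. Hence, for $s\uparrow\lambda_{\max}$,

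$$\boxed{F(s)=\frac{\rho_*}2(\lambda_{\max}-s)^2\Big[1+O\big(\sqrt{\lambda_{\max}-s}\big)\Big],\qquad\rho_*=\frac{2(1+\lambda_{\max})^2}I.} \tag{26}$$

By convexity, the fraction of exponents above $s$ is asymptotic to $\rho_*(\lambda_{\max}-s)$. In this sense the density jumps by $\rho_*$ at the edge. For constant gain, in contrast, it vanishes as a square root.

### C. Transition to chaos with noise

Fix $D>0$ and let $g$ approach a point with $\lambda_{\max}=0$ from the chaotic side. The covariance $c$ depends continuously on $g$, uniformly in $\tau$ because it is monotonic. The constants above are therefore uniform near this point. At the transition the ground state is $\psi\propto|\dot c|$ [3, 4], which determines the value $I_c$ of $I$. The infimum in (7) is attained at $s\simeq-\lambda_{\max}$, and we obtain

$$h\simeq\frac{\lambda_{\max}^2}{I_c},\qquad d\simeq\frac{4\lambda_{\max}}{I_c}. \tag{27}$$

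## VI. Onset of chaos at weak or vanishing noise

### A. Scaling of the potential

For $g\to1$ and $D\to0$ the gap $b$ closes, and (27) no longer applies. We set

$$g=1+\epsilon,\qquad D=\tfrac2{\sqrt3}\,\epsilon^2\sinh\vartheta,$$

and let $\epsilon\downarrow0$ at fixed $\vartheta\ge0$. The noiseless network has $\vartheta=0$.

Since $\operatorname{Var}(\ln\cosh x)=\frac12c_0^2-c_0^3+O(c_0^4)$, equation (4) gives $c_0=\epsilon+O(\epsilon^2)$. Put $k^2:=1-\bar\gamma^2$. With $\langle\phi'''\rangle\to-2$, equations (2) and (3) give, uniformly in $\tau>0$,

$$\ddot c=k^2c-\tfrac23c^3\,[1+o(1)],\qquad C_\gamma=1-k^2+2c^2\,[1+o(1)].$$

Energy conservation with $\dot c(0+)=-D/2$ yields $D^2/4=k^2c_0^2-\frac13c_0^4[1+o(1)]$, so that

$$k\simeq\frac{\epsilon\cosh\vartheta}{\sqrt3}.$$

The function $c(t/k)/(\sqrt3\,k)$ therefore converges to the solution $\operatorname{sech}(|t|+\vartheta)$ of $\ddot y=y-2y^3$. The convergence is uniform, again by monotonicity. Hence

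$$k^{-2}\big[C_\gamma(t/k)-1\big]\to6\operatorname{sech}^2(|t|+\vartheta)-1\qquad\text{uniformly in }t. \tag{28}$$

For $\vartheta=0$ this is the potential found in [1].

### B. Scaling function of the spectrum

We insert $s=k^2\sigma$ and $M(\omega)=k\mu(\omega/k)$ into (24), and denote by $u(t)$ the inverse transform of $\mu$. By (28), the quadratic part is $k^5\big(Q[\mu]+o(1)\int_\omega\mu^2\big)$, where

$$Q[\mu]=\frac12\int dt\,\Big\{\big[6\operatorname{sech}^2(|t|+\vartheta)-1-2\sigma\big]|u|^2-|\dot u|^2\Big\}.$$

The remainder lies between two expressions that are local in frequency:

$$\int_\omega r(\bar\gamma M)\le\operatorname{tr}r(B)\le\int_\omega r(gM). \tag{29}$$

The right inequality follows from $B\le gM$. The left one is Klein's inequality at $\bar\gamma M$, whose linear term has zero trace. Both $g$ and $\bar\gamma$ tend to one. For fixed $\mu$ we thus have $k^{-5}\Psi\to Q[\mu]-\frac14\int_\omega\mu^4$.

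It remains to control trial functions that depend on $k$. Let

$$r_k(\mu):=k^{-4}r(\bar\gamma k\mu)\ge\frac{\bar\gamma^4\mu^4}{4(1+k^2\mu^2)}.$$

If $\Psi\ge0$, then $\int_\omega[\frac12\omega^2\mu^2+r_k]\le C\int_\omega\mu^2$. For small $k$ we also have, pointwise,

$$(C+1)\mu^2\le\tfrac12\omega^2\mu^2+r_k(\mu)+C'\,1_{\{\omega^2\le2C+2\}}.$$

Together these inequalities bound $\int_\omega\mu^2$ and $\int_\omega r_k$ uniformly in $k$. The region $\mu>k^{-1/2}$ hence contributes only $O(k)$ to $\int_\omega\mu^2$. Truncating $\mu$ at this height changes the potential term of $Q$ by $O(\sqrt k)$, and it lowers both the kinetic term and $r_k$. After truncation, $r_k\ge[1-o(1)]\mu^4/4$ uniformly. The supremum therefore converges:

$$\boxed{\lim_{\epsilon\to0}\frac{F(k^2\sigma)}{k^5}=\mathcal F_\vartheta(\sigma):=\sup_{\mu\ge0}\Big\{Q[\mu]-\frac14\int_\omega\mu^4\Big\}.} \tag{30}$$

The convergence is locally uniform in $\sigma$ by convexity. The family $\mathcal F_\vartheta$ connects the noiseless onset to the noisy transition. The latter lies at $\sinh\vartheta=1$, where the limiting covariance meets the criterion $\ddot c(0+)=0$ of [3, 4].

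For $D=0$ we have $k\simeq\epsilon/\sqrt3$. The next subsection shows that $\mathcal F_0(\sigma)/|\sigma|$ diverges at both ends of $\sigma<0$. The infimum in (7) therefore converges as well, and

$$\boxed{h\simeq\frac{\mathcal F_0(0)}{3^{5/2}}\,(g-1)^5,\qquad d\simeq\frac1{3^{3/2}}\,\min_{\sigma<0}\frac{\mathcal F_0(\sigma)}{|\sigma|}\;(g-1)^3.} \tag{31}$$

The dimension has the same exponent as the participation ratio of the activity [16].

### C. Appendix: Enclosure of the amplitudes

For a lower bound we take $u=\alpha\operatorname{sech}^3t$, so that $\mu=\frac\pi2\alpha(1+\omega^2)\operatorname{sech}\frac{\pi\omega}2$. Then

$$Q=\tfrac{16}{15}\big(\tfrac{10}7-\sigma\big)\alpha^2,\qquad\int_\omega\mu^4=\tfrac{128}{315}(4\pi^2-35)\,\alpha^4.$$

The second integral follows from $6\operatorname{sech}^4=4\operatorname{sech}^2-(\operatorname{sech}^2)''$ and the moments

$$\int y^{2j}\operatorname{sech}^2y\,dy=2,\ \frac{\pi^2}6,\ \frac{7\pi^4}{120},\ \frac{31\pi^6}{672},\ \frac{127\pi^8}{1920}\qquad(j=0,\dots,4).$$

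Optimizing $\alpha$ gives, for $\sigma<\frac{10}7$,

$$\mathcal F_0(\sigma)\ge\frac{14\,(\frac{10}7-\sigma)^2}{5\,(4\pi^2-35)}.$$

Thus $\mathcal F_0(0)>1.275$ and $\min\mathcal F_0/|\sigma|\ge16/(4\pi^2-35)>3.57$.

For an upper bound we use $\frac14\mu^4\ge\frac12y\mu^2-\frac14y_+^2$ with $y=p-q\omega^2$. For $l>2$ we choose

$$q=1-\frac6{l(l+1)},\qquad p=\frac{6l}{l+1}-1-2\sigma.$$

The operator $-\partial_t^2-l(l+1)\operatorname{sech}^2t$ has ground state $\operatorname{sech}^lt$ with energy $-l^2$. Hence $Q-\frac12\int_\omega y\mu^2\le0$, and for $p>0$

$$\mathcal F_0(\sigma)\le\frac14\int_\omega y_+^2=\frac{2\,p^{5/2}}{15\pi\sqrt q}.$$

The choice $l=3$, $\sigma=0$ gives $\mathcal F_0(0)\le49\sqrt7/(30\pi)<1.376$. The choice $l=4$, $\sigma=-\frac54$ gives $\min\mathcal F_0/|\sigma|<4.05$. The amplitudes in (31) therefore satisfy

$$0.081<A_h<0.089,\qquad0.68<A_d<0.78.$$

## VII. Saturation at strong coupling

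### A. Limit of the activity

Let $D=0$ and $y_g=x/g$, with covariance $q=c/g^2$. The limiting equations are those of [5], but we need convergence of the processes themselves.

As $g\to\infty$, (4) gives $c_0\to\infty$ and $q(0)=2\operatorname{Var}(\ln\cosh x)/c_0\to q_0:=2-4/\pi$. Consequently $\bar\gamma^2\to2/(\pi q_0)=1/(\pi-2)<1$. The force in (2) converges uniformly, and the limiting equation is

$$\ddot q=q-\frac2\pi\arcsin\frac q{q_0}.$$

This force does not vanish at $q_0$, so integration by energy conservation shows that $q(\tau)$ converges. Its exponential decay is uniform in $g$, because $\bar\gamma$ stays away from one. Hence the power spectra $\hat q$ converge pointwise. Since $\int_\omega(1+\omega^2)\hat q=\langle\tanh^2x\rangle\to1$, which is also the value in the limit, Scheffé's lemma gives convergence in $L^1$ with weight $1+\omega^2$.

We construct all $y_g$ from one white noise, using the filters $\sqrt{\hat q}$. Then $y_g(t)\to y_\infty(t)$ and $\dot y_g(t)\to\dot y_\infty(t)$ in mean square. The limit has continuously differentiable paths, because $\ddot q(\tau)-\ddot q(0)=O(|\tau|)$. The counterpart of $\gamma_g=g\operatorname{sech}^2(gy_g)$ is a train of pulses at the zeros $t_j$ of $y_\infty$:

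$$\gamma_\infty(t):=\sum_j\frac2{|\dot y_\infty(t_j)|}\,\delta(t-t_j). \tag{32}$$

### B. Limit of the spectrum

By (9), (10), and $\bar\gamma\le1$, we may restrict (19) to $M$ with bounded $\|M\|_a$ and support in $|\omega|\le\omega_c$. The error is $O(\omega_c^{-1/2})$, uniformly in $g$. For such $M$ and any stationary process $w$, Hölder's inequality gives

$$\operatorname{tr}|M^{1/2}wM^{1/2}|\le C\langle|w|\rangle,\qquad\operatorname{tr}|M^{1/2}\dot wM^{1/2}|\le C\omega_c\langle|w|\rangle. \tag{33}$$

The second bound uses $\dot w=[\partial_t,w]$.

Let $\phi_g=\tanh(gy_g)$ and $\phi_\infty=\operatorname{sign}y_\infty$. Then $\dot\phi_g=\gamma_g\dot y_g$, including $g=\infty$. Let $v$ be $\dot y_\infty$ smoothed by an even kernel, and put $\varrho=v/(v^2+\nu^2)$ with $\nu>0$. We decompose

$$\gamma_g=\partial_t(\varrho\,\phi_g)-\dot\varrho\,\phi_g+\gamma_g\,(1-\varrho\,\dot y_g).$$

Since $\phi_g\to\phi_\infty$ in mean square, (33) shows that the contributions of the first two terms to $B$ converge in trace norm.

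At equal times $y_g$ is independent of $(\dot y_g,v)$, because all filters are even. The third term therefore has mean modulus

$$\bar\gamma\,\langle|1-\varrho\dot y_g|\rangle\le C\nu+\frac{\langle|\dot y_g-v|\rangle}{2\nu}.$$

For $g=\infty$ the same expression follows from Rice's formula [17]. We make it small by choosing first $\nu$, then the smoothing, and then $g$. Thus $B$ converges in trace norm, uniformly in $M$. So $F(s)\to F_\infty(s)$, where $F_\infty$ is given by (19) with the gain (32).

To see that the limit is not trivial, fix $M\ne0$ and keep only the diagonal terms in the sum over pairs of pulses. Rice's formula gives

$$\operatorname{tr}B_\infty^2\ge\frac{4\,m(0)^2}{\sqrt{2\pi q_0}}\,\big\langle|\dot y_\infty|^{-1}\big\rangle=\infty.$$

By monotone convergence, $S[\alpha M]/\alpha^2\to\infty$ as $\alpha\to0$. Hence $F_\infty(s)>0$ for every $s>-1$: the limiting spectrum is unbounded, in line with $\lambda_{\max}\propto\ln g$.

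The convergence of $F$ is uniform on $[-1,0]$, since $F$ is 1-Lipschitz. With (7) and (22) we conclude that entropy rate and dimension converge as $g\to\infty$, with

$$\boxed{0<h_\infty\le\frac{\kappa^2}{4(\pi-2)}<0.0355,\qquad0<d_\infty\le\frac{\kappa^2}{\pi-2}<0.142.} \tag{34}$$

## VIII. Nomenclature

- $c(\tau)$, $c_0$: stationary covariance and variance of a unit
- $\gamma=g\phi'(x)$, $\bar\gamma$, $C_\gamma$: gain, its mean, and its second moment
- $F(s)$: mean excess of the Lyapunov exponents over $s$; $a=1+s$
- $h$, $d$: entropy rate and Kaplan–Yorke dimension per neuron
- $M(\omega)$, $m(\tau)$, $\Psi[M]$: trial function, its kernel, and the variational functional
- $\operatorname{tr}$, $\operatorname{Tr}$: trace per unit time and matrix trace
- $\mathcal H$, $E_0$, $\psi$: Schrödinger operator, ground state energy, and ground state
- $\mathcal F_\vartheta$: scaling function at the onset of chaos
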